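\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\ul}{{\mathcal L}}
\newcommand{\conf}{{\mathcal C}}
\newcommand{\sconf}{{\mathcal{SC}}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Eu}{\mathrm{Euc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Short Proof of Universality for Linkages in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P05, 14P10; Secondary 52C25, 70B15}

\begin{abstract}
We give a short proof of King's characterization of the configuration and
semiconfiguration spaces of linkages in $\R^n$, for all $n\ge2$ at once.
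It uses one mechanism, a grid of bars whose vertices are linear combinations
of unit vectors. The method also shows that every compact real algebraic set
is isomorphic to the whole configuration space of a linkage with rigid bars,
so that a single copy of the set suffices.
\end{abstract}

\maketitle

\section{Linkages}

Hinge some bars together, nail a few of the hinges down, and consider all the
positions that the result can take. They form an algebraic set. The
universality theorems say that essentially every compact algebraic set arises
in this way.

The subject goes back to Kempe \cite{Ke}. The planar theorems are due to
Kapovich and Millson \cite{KM} and King \cite{K1,K2}; see also \cite{JS}. King
\cite{K} extended them to $\R^n$. The proofs in \cite{KM,K1,K} build a
mechanism for each of several elementary operations and compose these
mechanisms, keeping track of the domain on which each works and of the
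covering it introduces. The simplest earlier arguments we know are Abbott's
repair of Kempe's construction \cite{A}, which extends to $\R^n$, and Power's
proofs for plane curves \cite{P}. They are aimed at the sets traced by
vertices, and they too assemble a collection of mechanisms, including one that
draws a straight line.

Here we compute with unit vectors and build a linkage only at the last step.
Each computation has exactly one outcome for every input. So there are no
domains to restrict, no coverings to compose, and no separate planar case.

We use the terminology of \cite{K}, and always assume $n\ge2$. A
\emph{linkage} $\ul$ in $\R^n$ is a finite simple graph in which every edge
has a positive length and is either a \emph{bar} or a \emph{cable}, and some
vertices are \emph{fixed} at given points of $\R^n$. It is \emph{classical} if
it has no cables. A \emph{realization} maps the vertices to $\R^n$ so that
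fixed vertices go to their given points, and the distance between the ends of
an edge is equal to its length for a bar, and at most its length for a cable.
The realizations form the \emph{configuration space} $\conf(\ul)$. Their
restrictions to a set $W$ of vertices form the \emph{semiconfiguration space}
$\sconf(\ul,W)$.

A set is \emph{quasialgebraic} if it is defined by finitely many polynomial
equations and weak inequalities. A map is \emph{regular} if it is the
restriction of a rational map with nowhere vanishing denominators. (On an
algebraic set $h=0$ it is enough that they do not vanish on the set, since
$P/Q=PQ/(Q^2+h^2)$ there.) An \emph{isomorphism} is a bijection that is
regular in both directions. An \emph{analytic isomorphism} is a bijection
that, in both directions, is the restriction of an analytic map. Let $\Eu(n)$
be the isometry group of $\R^n$. A subset of $(\R^n)^m$ is \emph{virtually
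compact} if it is compact, or is invariant under the diagonal action of
$\Eu(n)$ and has compact quotient.

The next three statements are Theorems 1.1--1.3 of \cite{K}.

\begin{thm}\label{thm:classical}
If a classical linkage has $k$ components without fixed vertices, its
configuration space is isomorphic to $X\times(\R^n)^k$ for a compact algebraic
set $X$.

Conversely, let $X\subset(\R^n)^m$ be a compact algebraic set and let $k\ge0$.
There are a classical linkage $\ul$, a finite set $F$ and an analytic map
$\alpha$ such that $(x,f,y)\mapsto(x,\alpha(x,f,y))$ is an analytic
isomorphism from $X\times F\times(\R^n)^k$ onto $\conf(\ul)$.
\end{thm}

\begin{thm}\label{thm:cabled}
If a linkage has $k$ components without fixed vertices, its configuration
space is isomorphic to $X\times(\R^n)^k$ for a compact quasialgebraic set $X$.

Conversely, let $X\subset(\R^n)^m$ be a compact quasialgebraic set and let
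$k\ge0$. There are a linkage $\ul$ and an analytic map $\alpha$ such that
$(x,y)\mapsto(x,\alpha(x,y))$ is an analytic isomorphism from
$X\times(\R^n)^k$ onto $\conf(\ul)$.
\end{thm}

\begin{thm}\label{thm:semi}
For $X\subset(\R^n)^m$ the following are equivalent:
\begin{enumerate}
\item $X$ is a semiconfiguration space of a linkage.
\item $X$ is a semiconfiguration space of a classical linkage.
\item Up to the order of the $m$ factors, $X$ is a product of virtually
compact semialgebraic sets $Y_j\subset(\R^n)^{m_j}$.
\end{enumerate}
\end{thm}

Our proof gives $|F|=2^{nm}$, whatever the equations of $X$. If we do not ask
that $X$ itself be traced by vertices, then $F$ can be removed altogether.

\begin{thm}\label{thm:one}
Every compact real algebraic set is isomorphic to the configuration space of a
classical linkage in $\R^n$.
\end{thm}

As far as we know Theorem \ref{thm:one} is new. It answers, for Euclidean
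space, a question recorded by Kourganoff \cite[\S1.2, Question 3]{Ko}. We
prove it in the last section, which is not needed for the other theorems.

Several ingredients are borrowed. Writing a polynomial as a sum of rotating
vectors is Kempe's idea, and the equations \eqref{eq:rev} for one value of $t$
describe his reversor. Our grid is a many-dimensional form of the rigidified
parallelogram of \cite{KM}. The use of bars to confine a vertex to a plane,
the use of cables, and the deduction of Theorem \ref{thm:semi} follow King.
What we add is that one grid does all the mechanical work, and that running
several reversors together removes their unwanted positions without creating
new choices. The price is size, since the grid is exponentially large.

\section{Functional Linkages}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. We identify $\C$ with the
plane spanned by $e_1=1$ and $e_2=i$. We write $uv$ for the complex product
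and $u\cdot v$ for the inner product. Let
\[
T=\{z\in\C^d \mid |z_1|=\dots=|z_d|=1\}.
\]
A polynomial map on $T$ means a polynomial in the $\re z_j$ and $\im z_j$.

The functional linkages of \cite{KM,K} evaluate a polynomial on a region of
Euclidean space, which their configuration spaces cover several times. Ours
take their input from $T$, and the configuration space is $T$ itself. All four
theorems will follow quickly from this one.

\begin{thm}\label{thm:torus}
Let $P_1,\dots,P_s\colon T\to\R^n$ be polynomial maps. There are a classical
linkage $\ul$, distinct unfixed vertices $v_1,\dots,v_s$, and an isomorphism
$z\mapsto\varphi_z$ from $T$ onto $\conf(\ul)$ such that
$\varphi_z(v_j)=P_j(z)$ for all $j$ and $z$.
\end{thm}

\section{Constructing Polynomial Functional Linkages}

\subsection{The grid}

Let $A\subset\R$ be a finite set containing $0$, $1$ and $2$. The \emph{grid}
is the linkage with vertex set $A^N$ in which $0$ is fixed at the origin, and
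any two vertices $a,a'$ that differ in exactly one coordinate are joined by a
bar of length $|a-a'|$.

\begin{lem}\label{lem:grid}
The realizations of the grid are exactly the maps $a\mapsto\sum_j a_ju_j$,
where $u_1,\dots,u_N$ are unit vectors in $\R^n$.
\end{lem}

\begin{proof}
These maps are clearly realizations. Conversely, a realization $\varphi$
preserves distances when just one coordinate varies. By the equality case of
the triangle inequality, it is an affine function of each coordinate
separately. Its slope in the $j$-th coordinate is the unit vector
\[
u_j(a)=\varphi(a_1,\dots,1,\dots,a_N)-\varphi(a_1,\dots,0,\dots,a_N),
\]
where $1$ and $0$ are in the $j$-th place. This does not depend on $a_j$, and
it is an affine function of any other coordinate. That coordinate takes at
least three values, while a line meets the unit sphere at most twice, so the
function is constant. Hence $u_j$ does not depend on $a$, and
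$\varphi(a)=\sum_j a_ju_j$.
\end{proof}

\subsection{Conditions on unit vectors}

A \emph{condition} on unknown unit vectors $u_1,\dots,u_N\in\R^n$ is an
equation
\begin{equation}\label{eq:cond}
|y-b|=r,\qquad\text{where } y=\textstyle\sum_j a_ju_j,
\end{equation}
with constants $a_j\in\R$, $b\in\R^n$ and $r>0$. It is what one more bar
attached to the grid can impose. Conditions can also express the following.
\begin{itemize}
\item The equation $y=b$. It is equivalent to $|y-b-e_1|=|y-b+e_1|=1$.
\item The equation $y\cdot b=0$, once we know that $|y|=r$. It is then
equivalent to $|y-b|^2=r^2+|b|^2$. In particular an unknown can be confined to
any linear subspace.
\end{itemize}

Suppose that the solutions of a finite system of conditions are exactly the
tuples $(u_1(z),\dots,u_N(z))$ with $z\in T$, where the maps $u_j$ are regular
and $u_j(z)=z_j$ for $j\le d$. Then we call each of the maps
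$u_j\colon T\to S^{n-1}$ \emph{constructible}. By the two observations above,
the coordinates $z_j$ and the constant unit vectors are constructible.

Two such systems can be merged by identifying their first $d$ unknowns and
keeping the others apart. So any finite set of constructible maps comes from a
single system, and we may extend it as follows. \emph{Take new unknowns, and
impose conditions on them and on maps already constructed. If for each $z$
there is exactly one solution, and it is regular in $z$, then the new unknowns
are constructible.}

Our goal is to show that constructible maps span all polynomial maps.

\subsection{Reflection}

For $t>0$, $t\ne1$, the map $\mu_t(\zeta)=(\zeta+t)/(1+t\zeta)$ takes the unit
circle to itself, fixes $\pm1$, and satisfies
$\mu_{1/t}(\zeta)=\mu_t(\bar\zeta)$ on the circle. If $u,p$ are unit complex
numbers, then substituting $\bar u=1/u$ and $\bar p=1/p$ gives
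\[
up\,\bigl(|u+t-p|^2-t^2\bigr)=(u-p)\bigl((1+tu)p-(u+t)\bigr).
\]
Therefore
\begin{equation}\label{eq:quad}
|u+t-p|=t\quad\Longleftrightarrow\quad p\in\{u,\mu_t(u)\}.
\end{equation}
(These are the parallelogram and the crossed parallelogram with sides $1$ and
$t$.)

\begin{lem}\label{lem:rev}
Given unit complex numbers $u,w,v$, consider the four equations
\begin{equation}\label{eq:rev}
|u+tv-p_t|=t,\qquad |w+v/t-p_t|=1/t\qquad(t=2,3)
\end{equation}
for unit complex numbers $p_2,p_3$.
\begin{enumerate}
\item If they have a solution, then $w\cdot v=u\cdot v$.
\item If $w=v^2\bar u$, the reflection of $u$ in the line $\R v$, then they
have exactly one solution, namely $p_t=v\,\mu_t(u\bar v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Rotate so that $v=1$. By \eqref{eq:quad} the equations say that
\begin{equation}\label{eq:meet}
p_t\in\{u,\mu_t(u)\}\cap\{w,\mu_t(\bar w)\}\qquad(t=2,3).
\end{equation}
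If $w=\bar u$, then $\mu_t(u)$ lies in this intersection. If $u$ also lies in
it, then either $u=\mu_t(u)$, or $u=\bar u=\pm1$ and again $u=\mu_t(u)$. This
proves (2).

For (1), put $h(\zeta)=|1-\zeta|/|1+\zeta|\in[0,\infty]$, so that
$h(e^{i\theta})=|\tan(\theta/2)|$. Since
$1\pm\mu_t(\zeta)=(1\pm t)(1\pm\zeta)/(1+t\zeta)$, we have $h\circ\mu_2=h/3$
and $h\circ\mu_3=h/2$. By \eqref{eq:meet}, $h(w)$ is $h(u)$ times one of
$1,3,\frac13$, and is also $h(u)$ times one of $1,2,\frac12$. This forces
$h(w)=h(u)$, that is, $\re w=\re u$.
\end{proof}

Let $\cU$ be the set of constructible maps with values in $\C$.

\begin{lem}\label{lem:reflect}
If $u,v\in\cU$, then $v^2\bar u\in\cU$ and $\mu_2(u)\in\cU$.
\end{lem}

\begin{proof}
Assume first that $iv\in\cU$. Take a new unknown $w$ confined to $\C$. Impose
\eqref{eq:rev} for the triple $(u,w,v)$ and for the triple $(u,-w,iv)$, each
with its own new unknowns $p_2,p_3$ confined to $\C$. By Lemma
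\ref{lem:rev}(1), any solution has $w\cdot v=u\cdot v$ and
$w\cdot(iv)=-u\cdot(iv)$, so $w=v^2\bar u$. For this $w$ we also have
$-w=(iv)^2\bar u$, so Lemma \ref{lem:rev}(2) applies to both triples. Thus
there is exactly one solution, and it is regular in $z$. Hence
$v^2\bar u\in\cU$. When $v=1$, one of the new unknowns is $\mu_2(u)$.

The assumption $iv\in\cU$ holds when $v$ is constant. Reflecting with $v=1$
and then with $v=e^{i\pi/4}$ shows that $\cU$ is closed under multiplication
by $i$. So the assumption always holds.
\end{proof}

\subsection{Polynomials}

\begin{lem}\label{lem:plane}
Every polynomial map $T\to\C$ lies in the real linear span $\cA$ of $\cU$.
\end{lem}

\begin{proof}
The functions $g\colon T\to\C$ with $g\cA\subset\cA$ form a real algebra
$\cR$. If $u,v\in\cU$, two reflections take $u$ to $\bar u$ and then to
$v^2u$. So $v^2\in\cR$ for every $v\in\cU$, and in particular $\cR$ contains
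the complex constants. Since $\mu_2(v)\in\cU$ as well, $\cR$ contains
\[
(1-4v^2)^2\mu_2(v)^2=(2-3v-2v^2)^2=4(1-v^2)^2+9v^2-12(v-v^3).
\]
Hence $v-v^3\in\cR$. Replacing $v$ by $iv$ gives $v+v^3\in\cR$, and so
$v\in\cR$. Thus $\cR$ contains each $z_j$ and $\bar z_j$, and therefore every
polynomial. Finally $\cR\subset\cA$, because $1\in\cA$.
\end{proof}

\begin{lem}\label{lem:space}
Every polynomial map $T\to\R^n$ is a real linear combination of constructible
maps.
\end{lem}

\begin{proof}
By Lemma \ref{lem:plane} we need only treat $ge_j$, where $g$ is a real
polynomial and $j\ge3$. This map is $\lambda(ig)$, where
$\lambda(ce_1+se_2)=ce_1+se_j$. As $ig\in\cA$ and $\lambda$ is linear, it is
enough to construct $\lambda(u)$ for each $u=ce_1+se_2$ in $\cU$.

Take a new unknown $w=c'e_1+s'e_j$ confined to the plane of $e_1$ and $e_j$,
and put
\[
y=4w+2u-\bar u=(4c'+c)e_1+3se_2+4s'e_j .
\]
Impose $|y|=5$ and $y\cdot(4e_2-3e_j)=0$. The second equation says $s'=s$, so
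$c'=\pm c$. The first then says $|4c'+c|=5|c|$, which holds exactly when
$c'=c$. So $w=\lambda(u)$ is the unique solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
By Lemma \ref{lem:space} there is one system of conditions, with solutions
$(u_1(z),\dots,u_N(z))$, such that each $P_j$ is a linear combination of
$u_1,\dots,u_N$. Let $v_j\in\R^N$ be its vector of coefficients. We may assume
that the $v_j$ are distinct and nonzero: append two unknowns set equal to
$e_1$ and $-e_1$, and give both the coefficient $j$ in $P_j$.

Form the grid $A^N$, with $A$ containing $0,1,2$ and every coefficient that
occurs in the $v_j$ or in the conditions. For each condition \eqref{eq:cond},
add a vertex fixed at $b$ and join it to the vertex $(a_1,\dots,a_N)$ by a bar
of length $r$. By Lemma \ref{lem:grid}, the realizations of this linkage are
exactly the maps given on the grid by $\varphi_z(a)=\sum_j a_ju_j(z)$, for
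$z\in T$. In particular $\varphi_z(v_j)=P_j(z)$. The map $z\mapsto\varphi_z$
is regular. Its inverse is linear, since $z_j$ is the position of the $j$-th
standard basis vector in $A^N$.
\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorems \ref{thm:classical} and \ref{thm:cabled}]
The configuration space of a linkage is quasialgebraic, and is algebraic if
the linkage is classical. It is the product of the configuration spaces of the
components. A component with a fixed vertex contributes a closed and bounded
factor. For any other component, translating a chosen vertex to the origin
gives an isomorphism with the product of such a factor and $\R^n$. This proves
the first half of each theorem.

In the second halves we may take $k=0$, since an isolated unfixed vertex
contributes a factor $\R^n$. Put $d=nm$ and write
\[
X=\{x\in\R^d\mid p(x)=0,\ q_1(x)\ge0,\ \dots,\ q_l(x)\ge0\},
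\]
with $l=0$ in the algebraic case. One equation suffices, by summing squares.
Choose $R,C>0$ so that $|x_j|\le R/2$ and $q_j(x)\le2C$ for all $x\in X$ and
all $j$. Put
\[
x(z)=(R\re z_1,\dots,R\re z_d)\in(\R^n)^m .
\]
Theorem \ref{thm:torus} gives a classical linkage with distinct vertices at
the $m$ points that make up $x(z)$, at $p(x(z))e_1$, at each $q_j(x(z))e_1$,
and at each $z_j$. List the $m$ vertices for $x(z)$ first.

Fix the vertex for $p$ at the origin. Join the vertex for each $q_j$, by a
cable of length $C$, to a new vertex fixed at $Ce_1$; this imposes
$0\le q_j(x(z))\le2C$. The realizations that remain are the $\varphi_z$ with
$x(z)\in X$, that is, with
\begin{equation}\label{eq:sheets}
z_j=x_j/R+if_j\sqrt{1-x_j^2/R^2},\qquad x\in X,\quad f\in F=\{1,-1\}^d .
\end{equation}
The square roots are at least $\sqrt3/2$, so the bijection
$(x,f)\mapsto\varphi_z$ is analytic. It has the form
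$(x,f)\mapsto(x,\alpha(x,f))$. Its inverse reads off $x$ and the signs of the
nonzero numbers $\im z_j$, so it is analytic too. When $l=0$ we have used no
cables, and Theorem \ref{thm:classical} is proved.

For Theorem \ref{thm:cabled}, also join the vertex for each $z_j$, by a cable
of length $1$, to a new vertex fixed at $i$. This imposes $\im z_j\ge1/2$,
which in \eqref{eq:sheets} means exactly that $f_j=1$.
\end{proof}

\begin{rem}
King's theorem on functional linkages \cite[Theorem 2.1]{K} comes out as well.
Given a polynomial map $g\colon(\R^n)^m\to(\R^n)^{m'}$ and any $R>0$, take
input vertices at $x(z)$ and output vertices at $g(x(z))$. By the formula in
\eqref{eq:sheets}, the input map is an analytically trivial covering over the
cube $|x_j|<R$. With the $d$ cables of length $1$ added, it is an analytic
isomorphism from the whole configuration space onto the cube
$|x_j|\le\sqrt3R/2$.
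\end{rem}

For Theorem \ref{thm:semi} we use two standard facts. A projection of a
semialgebraic set is semialgebraic \cite[Theorem 2.2.1]{BCR}, and a closed
semialgebraic set is a finite union of sets defined by finitely many weak
polynomial inequalities \cite[Theorem 2.7.2]{BCR}.

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Clearly (2) implies (1). Given (1), the set $X$ is a product over the
components of the linkage, and each factor is semialgebraic by the first fact.
A component with a fixed vertex gives a compact factor. Any other component
gives the union of the $\Eu(n)$-images of a compact set, namely the factor
obtained after fixing one vertex. So (3) holds.

To get (2) from (3) we take a disjoint union of linkages, so it is enough to
treat one virtually compact semialgebraic set $Y$. Suppose first that $Y$ is
compact. By the second fact,
$Y=\bigcup_a\{y\mid g_{a1}(y)\ge0,\dots,g_{as}(y)\ge0\}$, a finite union.
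Padding with zero polynomials makes $s$ independent of $a$ and divisible by
$n$. Then
\[
\bigcup_a\,\{(y,t)\mid g_{a1}(y)=t_1^2,\ \dots,\ g_{as}(y)=t_s^2\}
\]
is a compact algebraic set that projects onto $Y$. Apply Theorem
\ref{thm:classical} to it, and let $W$ consist of the vertices that record
$y$.

Now let $Y$ be invariant with compact quotient, and let $Y_0$ be the set of
$y\in Y$ whose first point is the origin. Then $Y_0/O(n)=Y/\Eu(n)$ is compact.
Since $O(n)$ is compact, so is $Y_0$. Hence $Y_0=\sconf(\ul,W)$ for a classical
$\ul$. Add $n+1$ vertices at affinely independent points, none of them the
location of a fixed vertex. Join them to one another and to every fixed vertex
by bars whose lengths are the actual distances, and then unfix everything. In
any realization, an isometry of $\R^n$ returns the new vertices to their
places. It then returns the formerly fixed vertices to theirs, because a point
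is determined by its distances to $n+1$ affinely independent points. So the
new semiconfiguration space is $\Eu(n)\,Y_0=Y$.
\end{proof}

\section{How Many Copies are Needed?}

The set $F$ arose only because $z\mapsto x(z)$ is not injective. To remove it
we embed $X$ in the torus. We need one more published result: every compact
real algebraic set is isomorphic to an algebraic subset of some $\R^D$ that is
Zariski closed in $\RP^D$ \cite[Corollary 2.5.14]{AK}.

\begin{lem}\label{lem:embed}
Every compact real algebraic set $X$ is isomorphic to an algebraic subset of
$T$, for some $d$.
\end{lem}

\begin{proof}
Take $X\subset\R^D$ Zariski closed in $\RP^D$, and translate it so that none
of the homogeneous coordinates $y_0,\dots,y_D$ vanishes anywhere on $X$.
Identify the circle with $\RP^1=\R\cup\{\infty\}$ by stereographic projection,
put $d=(D+1)^2$, and define $\gamma\colon X\to T$ by
$\gamma(y)=(y_j/y_k)_{j,k}$. This is an isomorphism onto its image. We must
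show that the image is Zariski closed.

Let $t=(t_{jk})$ lie in the Zariski closure. Then $t_{kk}=1$, and the
identities $t_{jk}t_{kj}=1$ and $t_{jl}t_{lk}=t_{jk}$ hold at $t$ once
denominators are cleared. They show that the relation ``$t_{jk}\ne\infty$''
between $j$ and $k$ is total and transitive. So there is a $k$ for which all
the numbers $y_j=t_{jk}$ are finite. On the Zariski open set where these
coordinates are finite, the requirement $[t_{0k}:\dots:t_{Dk}]\in X$ is
Zariski closed. It holds on $\gamma(X)$, and therefore at $t$. Thus
$y=[y_0:\dots:y_D]$ lies in $X$, and no $y_j$ is zero. The second identity now
gives $t_{jl}=y_j/y_l$, so $t=\gamma(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By Lemma \ref{lem:embed} we may assume that $X=\{z\in T\mid g(z)=0\}$ for a
real polynomial $g$. Apply Theorem \ref{thm:torus} to $ge_1$, and fix the
resulting vertex at the origin.
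\end{proof}

\begin{rem}
With the first half of Theorem \ref{thm:classical}, this shows that the
configuration spaces of classical linkages are, up to isomorphism, exactly the
sets $X\times(\R^n)^k$ with $X$ compact and algebraic. Every closed smooth
manifold is diffeomorphic to a nonsingular algebraic set, by the theorem of
Nash and Tognoli \cite[Chapter 14]{BCR}, and hence to a configuration space.
Kapovich and Millson \cite{KM} point out that this fails for planar linkages
with only one edge fixed, because reflection in that edge acts on the
configuration space. Our linkages have fixed vertices that are not collinear,
so that obstruction does not arise.
\end{rem}

\end{document}
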